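\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The ``spread'' of locally moving groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan Polak determined when finitely many elements of Thompson's group $F$ have a common co-generator in a prescribed conjugacy class: once the abelianization permits it, the only obstruction comes from fixed points. We extend this theorem to all locally moving groups of homeomorphisms of the interval, and we remove the generation hypothesis. Let $G$ be such a group, let $M$ be its minimal normal subgroup, and let $f_1,\dots,f_k,g\in G$ be non-trivial. We give a necessary and sufficient condition for the existence of $\sigma\in M$ such that all the subgroups $\la f_i,g^\sigma\ra$ contain $M$. Nothing is assumed about the regularity of $G$ or about its germs. For the Higman--Thompson groups $F_n$, and for all finitely generated Bieri--Strebel groups on $[0,1]$, we solve the more general problem in which two arbitrary finite families of finitely generated subgroups take the place of $\{f_1,\dots,f_k\}$ and $g$.
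\end{abstract}

\maketitle

\section{Introduction}

An element $g$ of a group $G$ is a \emph{co-generator} of $f\in G$ if $\la f,g\ra=G$. The \emph{spread} $s(G)$ is the largest $k$, possibly infinite, for which any $k$ non-trivial elements share a co-generator. The \emph{uniform spread} $u(G)$ is defined in the same way, except that the co-generators must come from one conjugacy class, chosen before the $k$ elements are given. These invariants are due to Brenner and Wiegold \cite{BrWi} and to Breuer, Guralnick and Kantor \cite{BGK}. Groups with $s(G)\geq1$ are called \emph{$\frac32$-generated}. Every finite simple group has this property \cite{GK}, and Burness, Guralnick and Harper \cite{BGH} showed that $s(G)\geq 2$ whenever $G$ is finite and has only cyclic proper quotients.

Among infinite groups, $\frac32$-generation was established for Thompson's group $V$ by Donoven and Harper \cite{DH}, for Thompson's group $T$ by Bleak, Harper and Skipper \cite{BHS}, and recently for all finitely generated simple vigorous groups by Bleak, Donoven, Harper and Hyde \cite{BDHH}. For Thompson's group $F$ one has to take into account the abelianization map $\pi\colon F\to\Z^2$, which records the base $2$ logarithms of the slopes at $0$ and $1$. Golan Polak treated a single element of $F$ in \cite{G32}, and then proved the following.

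\begin{theorem}[Golan Polak \cite{Gspread}]\label{thm:golan}
Suppose that $S\subseteq F$ is finite, that $g\in F$, and that $\la\pi(f),\pi(g)\ra=\Z^2$ for all $f\in S$. Then some conjugate of $g$ is a co-generator of all the elements of $S$ if and only if
\begin{enumerate}
\item[(C)] $g$ has no fixed point in $(0,1)$, or some point of $(0,1)$ is moved by every element of $S$.
\end{enumerate}
\end{theorem}

The proof uses tree-diagrams and the solution of the generation problem in $F$ \cite{Ggen,Gmax}. In this paper we show that the phenomenon depends only on a weak dynamical property of $F$.

A group $G$ of increasing homeomorphisms of $[0,1]$ is \emph{locally moving} \cite{BMRT} if for every open interval $U\subseteq(0,1)$, each point of $U$ is moved by some element of $G$ supported in $U$. Examples include the Higman--Thompson groups $F_n$, the Bieri--Strebel groups on $[0,1]$, and every group of increasing homeomorphisms which contains one of these. Let $G_c$ be the subgroup of elements which are trivial near $0$ and near $1$. Then
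$$M=[G_c,G_c]$$
is simple and lies in every non-trivial normal subgroup of $G$ \cite{BMRT}. We call $M$ the \emph{monolith} of $G$. The monolith of $F$ is $[F,F]$.

Let $f,g\in G$ and $\sigma\in M$. The subgroup $\la f,g^\sigma\ra$ is contained in $\la f,g\ra M$, with equality exactly when it contains $M$. We ask when one element $\sigma$ gives equality for all $f$ in a finite set. Say that $f$ and $g$ are \emph{free modulo $M$} if $fM$ and $gM$ form a basis of a free subgroup of rank $2$ in $G/M$. There are three evident obstructions.

\begin{lemma}\label{lem:obstructions}
Let $G$ be a locally moving group with monolith $M$, let $S\subseteq G$ and let $g\in G$. If there is $\sigma\in M$ such that $M\leq\la f,g^\sigma\ra$ for all $f\in S$, then Condition {\rm (C)} holds, and so do the following.
\begin{enumerate}
\item[(A)] For every $f\in S$, the group $\la f,g\ra M$ is finitely generated.
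\item[(B)] For every $f\in S$, the elements $f$ and $g$ are not free modulo $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\la f,g\ra M=\la f,g^\sigma\ra$, which gives (A). If $f$ and $g$ were free modulo $M$, then $\la f,g^\sigma\ra$ would intersect $M$ trivially. Finally, $M$ has no fixed point in $(0,1)$ (see Lemma \ref{lem:M}), so any point of $(0,1)$ fixed by $g^\sigma$ is moved by every $f\in S$.
\end{proof}

Our main result says that there are no others.

\begin{theorem}\label{thm:main}
Let $G$ be a locally moving group with monolith $M$. Let $S$ be a finite set of non-trivial elements of $G$ and let $1\neq g\in G$. There exists $\sigma\in M$ such that
$$\la f,g^\sigma\ra=\la f,g\ra M\qquad\text{for every } f\in S$$
if and only if Conditions {\rm (A)}, {\rm (B)} and {\rm (C)} hold.
\end{theorem}

To allow conjugators from all of $G$, apply the theorem to the conjugates of $g$. In particular, Theorem \ref{thm:golan} holds in every locally moving group for which the question makes sense.

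\begin{corollary}\label{cor:cogen}
Let $G$ be a $2$-generated locally moving group with monolith $M$. Let $S$ be a finite set of non-trivial elements of $G$, let $1\neq g\in G$, and suppose that $fM$ and $gM$ generate $G/M$ for all $f\in S$. Then some conjugate of $g$ is a co-generator of all the elements of $S$ if and only if {\rm (C)} holds.
\end{corollary}

\begin{proof}
Condition (A) is clear. If (B) failed, then $G/M$ would be free of rank $2$. Since that group is Hopfian and $G$ is $2$-generated, we would have $M=1$. So (C) is sufficient by Theorem \ref{thm:main}. It is necessary because $G$ has no fixed point in $(0,1)$.
\end{proof}

\begin{remark}
Neither (A) nor (B) is redundant. In the group of all increasing piecewise linear homeomorphisms, $G/M$ is solvable and $M$ is uncountable, so (B) always holds and (A) always fails. For the other direction, take a free group of rank $2$ acting faithfully on the circle and preserving orientation. Lift its generators to homeomorphisms $f,g$ of the line which move all points to the right, and identify the line with $(0,1)$ so that $f\in F$. The group $G=\la f,g,[F,F]\ra$ is locally moving. It is finitely generated, because $\la f\ra[F,F]$ is (Lemma \ref{lem:fg}). Its monolith contains the perfect group $[F,F]$ and meets $\la f,g\ra$ trivially. Hence, for $S=\{f\}$, Conditions (A) and (C) hold and (B) fails.
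\end{remark}

For the usual groups of piecewise linear maps, Condition (B) is automatic and Condition (A) can be read from the slopes at the endpoints. For these groups we prove a stronger, symmetric statement. We write $\Fix(A)$ for the set of points of $(0,1)$ fixed by all elements of $A$.

\begin{theorem}\label{thm:PL}
Let $G$ be a locally moving group of piecewise linear homeomorphisms of $[0,1]$, each with finitely many breakpoints, and let $M$ be its monolith. Assume that for some $0<a<b<1$ the elements of $G$ supported in $[a,b]$ form a finitely generated group. Let $\A$ and $\B$ be non-empty finite families of non-trivial finitely generated subgroups of $G$, and put
$$X=\bigcup_{A\in\A}\Fix(A),\qquad Y=\bigcup_{B\in\B}\Fix(B).$$
There exists $\sigma\in G$ such that $M\leq\la A,B^\sigma\ra$ for all $A\in\A$ and $B\in\B$ if and only if both of the following hold.
\begin{enumerate}
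\item For all $A\in\A$ and $B\in\B$, the set $A\cup B$ contains an element with non-trivial slope at $0$ and an element with non-trivial slope at $1$.
\item If one of the sets $X,Y$ equals $(0,1)$, then the other is empty.
\end{enumerate}
In that case one can take $\sigma\in M$.
\end{theorem}

Theorem \ref{thm:PL} applies to every finitely generated Bieri--Strebel group on $[0,1]$ \cite{BS}, since such a group contains affine copies of itself supported on small intervals. This covers $F$, the groups $F_n$ \cite{Brown}, and Stein's groups $F_{n_1,\dots,n_r}$ \cite{Stein}. The derived subgroup of $F_n$ is simple \cite{Brown}, so it is the monolith, and the abelianization is $\Z^n$. For $n\geq3$ the group $F_n$ is therefore not $2$-generated, and Theorem \ref{thm:golan} takes the following form.

\begin{corollary}
Let $n\geq2$, let $g\in F_n$, and let $A_1,\dots,A_k$ be finite subsets of $F_n$ such that each set $A_j\cup\{g\}$ generates the abelianization, with $g\neq 1$. There exists $\sigma\in F_n$ with $\la A_j,g^\sigma\ra=F_n$ for all $j$ if and only if $\Fix(g)=\emptyset$ or $\bigcup_j\Fix(A_j)\neq(0,1)$.
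\end{corollary}

When $G/M$ is cyclic, Theorem \ref{thm:main} determines the spread in its original sense.

\begin{corollary}\label{cor:spread}
Let $G$ be a finitely generated locally moving group such that $G/M$ is cyclic. If a generator of $G/M$ has a representative with no fixed point in $(0,1)$, then $s(G)=u(G)=\infty$. Otherwise $s(G)=u(G)=1$.
\end{corollary}

\begin{proof}
Let $g\neq1$ represent a generator of $G/M$. Then (A) and (B) hold for every $S$. Condition (C) holds if $\Fix(g)=\emptyset$, and also if $S$ consists of one non-trivial element. This gives the lower bounds. Now let $f_1,f_2\in M$ be non-trivial elements with disjoint supports. A common co-generator of $f_1$ and $f_2$ must represent a generator of $G/M$. It has no fixed point in $(0,1)$, as every point is fixed by $f_1$ or by $f_2$.
\end{proof}

For example, the normal subgroup $\pi^{-1}(\la(c,d)\ra)$ of $F$, which is finitely generated when $cd\neq0$, has infinite uniform spread if $cd<0$ and spread exactly $1$ if $cd>0$. (In the second case, the bound $s\geq1$ also follows from \cite[Theorem 2]{G32}.)

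Let us compare these results with the closest earlier work. For $G=F$, the theorem just quoted handles one element $f$ without a generation hypothesis, but it prescribes only the image of $g$ in $\Z^2$, and not its conjugacy class. The proofs in \cite{Gspread} show that every element of $[F,F]$ coincides piecewise with elements of $\la f,g^\sigma\ra$. Golan \cite{Gcore} recently proved that any subgroup of $F$ with this property contains $[F,F]$. Together, these two papers give much of the case $G=F$ of Theorem \ref{thm:main}. Their methods rest on the combinatorics of binary trees, and the sufficient condition for generating $F_n$ found by Golan and E.~Sapir \cite{GSa} already involves further hypotheses. Our proof uses none of these generation criteria.

Instead, we use a relation between $f$ and $g$ modulo $M$ to create a \emph{window}. This is an interval $V$, together with a word $w$, such that $w(f,g^\tau)$ coincides with $\tau$ on $V$ whenever $\tau$ is supported in $V$. Through a window, the group $\la f,g^\tau\ra$ can read information stored in the conjugator. We store in $\tau$ the missing generators, in such a way that $\tau$ itself belongs to $\la f,g^\tau\ra$.

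Several ingredients are borrowed. Shaping a conjugate of $g$ inside one of its orbitals is the method of \cite{BHS,Gspread}, and the emphasis on maps which locally coincide with elements of a subgroup comes from \cite{Ggen}. Storing many elements in one and recovering their commutators goes back to B.~H.~Neumann and H.~Neumann \cite{NN}; it is used for vigorous groups in \cite{BEH,BDHH}. The double commutator argument is Higman's \cite{Hig}.

\section{Preliminaries}

\subsection{Notation}

Let $\Homeo$ be the topological group of increasing homeomorphisms of $[0,1]$, with the uniform topology. It acts on the right. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}b^{-1}ab$. Unless stated otherwise, an \emph{interval} is a non-empty open subinterval of $(0,1)$. We write $J\Subset U$ if the closure of $J$ in $[0,1]$ lies in $U$.

The \emph{support} of $h$ is the open set $\supp h=(0,1)\setminus\Fix(h)$, and its components are the \emph{orbitals} of $h$. For $H\leq\Homeo$ and an interval $U$ we put
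$$H_U=\{h\in H:\supp h\Subset U\},\qquad H_c=H_{(0,1)}.$$
Thus $H$ is locally moving if and only if for every interval $U$ the group $H_U$ has no fixed point in $U$.

If a group preserves an interval and has no fixed point in it, then every orbit in that interval accumulates at both endpoints, since the supremum and infimum of an orbit are fixed. We will also use the following observation.

\begin{remark}\label{rem:overlap}
Let $H=\la\Sigma\ra$, and let $O$ be an interval such that $\Fix(H)\subseteq O$ and $Oh\cap O\neq\emptyset$ for all $h\in\Sigma$. Then the $H$-translates of $O$ cover $(0,1)$. Indeed, the component of their union which contains $O$ is $H$-invariant, so an endpoint of it in $(0,1)$ would belong to $\Fix(H)\setminus O$.
\end{remark}

\subsection{Choosing elements of locally moving groups}

The next two lemmas are standard (compare \cite{BMRT}). We include the short proofs.

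\begin{lemma}\label{lem:choice}
Let $H$ be locally moving and let $U$ be an interval.
\begin{enumerate}
\item Given points $x_1<\dots<x_n$ of $U$ and disjoint intervals $U_1<\dots<U_n$ in $U$, there is $h\in H_U$ with $x_ih\in U_i$ for all $i$.
\item $H_U$ is dense in $\Homeo_U$.
\item If $J\Subset U$ is an interval and $K\subseteq(0,1)$ is compact, there is $c\in H_c$ which fixes $J$ pointwise and maps $K$ into $U$.
\item If $h\in H_c$ and $J$ is an interval with $J\cup Jh\Subset U$, then some element of $H_U$ coincides with $h$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $U_i\Subset U$. First move all the points to the left of $U_1$. Then move $x_n,x_{n-1},\dots,x_1$ to their places in turn. For $x_i$, use the group $H_I$, where $I$ starts just to the left of the current position of $x_i$ and ends at $\sup U_i$. Its orbits in $I$ accumulate at $\sup U_i$, and it fixes the other points.

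(2) Let $\psi\in\Homeo_U$ and $\varepsilon>0$. Choose $x_0<\dots<x_n$ in $U$ with $\supp\psi\subseteq(x_0,x_n)$ and $x_{i+1}\psi-x_i\psi<\varepsilon$. By (1) there is $h\in H_{(x_0,x_n)}$ with $|x_ih-x_i\psi|<\varepsilon$ for all $i$. By monotonicity, $h$ is $2\varepsilon$-close to $\psi$.

(3) Apply (1) to each of the two intervals on either side of $J$.

(4) Conjugate $h$ by an element, given by (3), which fixes $J\cup Jh$ pointwise and maps $\overline{\supp h}$ into $U$.
\end{proof}

From now on, $G$ is a locally moving group and $M=[G_c,G_c]$.

\begin{lemma}\label{lem:M}
The group $M$ is locally moving and perfect. If a family of intervals $U$ covers $(0,1)$, then the subgroups $M_U$ generate $M$.
\end{lemma}

\begin{proof}
Let $x\in U$. Choose $a\in G_U$ which moves $x$, and $b\in G_U$ which moves $\supp a$ off itself. Then $[a,b]\in M_U$ moves $x$. So $M$ is locally moving.

If $a,b$ are supported in an interval $I$ and $Ic\cap I=\emptyset$, then $I$, $Ic$ and $Ic^2$ are pairwise disjoint, and hence
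\begin{equation}\label{eq:comm}
[a,b]=\big[a(a^{-1})^{c},\,b(b^{-1})^{c^2}\big].
\end{equation}
For $a,b\in G_c$ we can take $c\in G_c$, and then both entries on the right lie in $M$. So $M$ is perfect.

Finally, the group generated by the subgroups $M_U$ is locally moving. By Lemma \ref{lem:choice}(3), it conjugates any given element of $M$ into one of these subgroups. Hence it is all of $M$.
\end{proof}

\begin{lemma}\label{lem:fg}
Let $H\leq G$ be finitely generated. If $HM$ is finitely generated, then $\Fix(H)$ is compact. The converse holds provided that, for some interval $U$, the group $G_U$ lies in a finitely generated subgroup $P$ of $G_c$.
\end{lemma}

\begin{proof}
If $HM$ is generated by $H$ and finitely many elements of $M$, then $\Fix(H)$ lies in the union of the supports of these elements. So it is compact.

For the converse, let $m\in M_U$ and write it as a product of commutators in $G_c$. Conjugating this expression by an element given by Lemma \ref{lem:choice}(3), we see that $m\in[G_U,G_U]\leq[P,P]$. Let $I\Subset(0,1)$ contain the supports of the elements of $P$, and choose $c\in M$ with $Ic\cap I=\emptyset$. Let $P^*\leq M$ be generated by the elements $h(h^{-1})^c$ and $h(h^{-1})^{c^2}$, where $h$ runs over a finite generating set of $P$. By \eqref{eq:comm}, $P^*$ contains the commutators of these generators of $P$. Moreover, $P$ normalizes the group of elements of $P^*$ supported in $I$. Hence $M_U\leq[P,P]\leq P^*$. By conjugation, $M_O$ lies in a finitely generated subgroup of $M$ for every interval $O\Subset(0,1)$.

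If $\Fix(H)$ is compact, we can choose $O\Subset(0,1)$ as in Remark \ref{rem:overlap}. Then $\la H,M_O\ra$ contains $M$, by Lemma \ref{lem:M}. So $HM$ is finitely generated.
\end{proof}

Call $z\in(0,1)$ \emph{attracting} for a group $H$ if every compact subset of $(0,1)$ can be mapped into every neighborhood of $z$ by an element of $H$.

\begin{lemma}\label{lem:attracting}
Let $H\leq\Homeo$.
\begin{enumerate}
\item Suppose that an interval $V\Subset(0,1)$ meets every $H$-orbit in $(0,1)$, and that each point of $V$ is moved by some element of $H_c$. Then $V$ contains infinitely many attracting points.
\item If all $H$-orbits in $(0,1)$ are dense and $H_c\neq1$, then every point of $(0,1)$ is attracting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H_c$ is normal in $H$, we have $\Fix(H_c)=\emptyset$. For a compact interval $K\subseteq(0,1)$, let $Z_K$ be the set of $z\in(0,1)$ such that $K$ can be mapped into every neighborhood of $z$. This set is closed in $(0,1)$ and $H$-invariant. Choose finitely many elements of $H_c$ whose supports cover $K$, and let $(\gamma,\delta)$ be the component of the union of these supports which contains $K$. The group they generate moves $\min K$ arbitrarily close to $\delta<1$. So $\delta\in Z_K$, and by invariance $Z_K$ meets $V$.

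The sets $Z_K$ decrease as $K$ grows and $\overline V$ is compact, so their intersection $Z$ is non-empty. It is invariant, so it is infinite and meets $V$. Any finite subset of $Z$ can therefore be mapped into $V$, and $Z\cap V$ is infinite.

(2) Apply (1) to an interval in the support of a non-trivial element of $H_c$. The set of attracting points is then non-empty, closed and invariant.
\end{proof}

\subsection{Words and stops}

Let $A,B\subseteq G$. A \emph{word} for the pair $(A,B)$ is an element $w$ of the free product $\la A\ra*\la B\ra$. For $\eta\in\Homeo$, let $w[\eta]$ be the image of $w$ under the homomorphism which is the inclusion on $\la A\ra$ and is given by $b\mapsto b^\eta$ on $\la B\ra$. It depends continuously on $\eta$. We call $w$ a \emph{relator} if $w[1]\in M$. In that case $w[\eta]\in M$ for all $\eta\in M$.

Fix a factorization $w=s_1\cdots s_n$ into elements of the two free factors; it need not be reduced. The \emph{$\eta$-stops} of a point $x$ along $w$ are the points $x\,s_1[\eta]\cdots s_l[\eta]$ for $0\leq l\leq n$. Those with $0<l<n$ are the \emph{inner} ones. When $\eta=1$ we simply speak of \emph{stops}. The following lemma is immediate from $b^\eta=\eta^{-1}b\eta$.

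\begin{lemma}\label{lem:stops}
Suppose that $\eta$ fixes all inner stops of $x$ along $w$.
\begin{enumerate}
\item If $s_1$ and $s_n$ belong to the factor $\la A\ra$, then $x\,w[\eta]=x\,w[1]$.
\item If $s_1$ and $s_n$ belong to the factor $\la B\ra$, then $(x\eta)\,w[\eta]=(x\,w[1])\eta$.
\item If $\eta$ also fixes $x$ and $x\,w[1]$, then the $\eta$-stops of $x$ coincide with its stops.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:bounded}
Let $w$ be a relator and let $C\subseteq(0,1)$ be compact. Then one compact subset of $(0,1)$ contains $\supp w[\eta]$ for all $\eta$ supported in $C$. Indeed, by Lemma \ref{lem:stops}(3), a point moved by $w[\eta]$ is moved by $w[1]$ or has a stop in $C$.
\end{remark}

\section{Subgroups which contain the monolith}

We say that a group $H$ \emph{matches} a homeomorphism $t$ on a set $U$ if some element of $H$ coincides with $t$ on $U$. In that case $y^t\in H$ for every $y\in H$ supported in $U$.

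\begin{lemma}\label{lem:higman}
Let $W\subseteq U$ be intervals, and suppose that $H$ contains an element $y$, supported in $U$, with $Wy\cap W=\emptyset$. If $t$ and $t'$ are supported in $W$ and $H$ matches each of them on $U$, then $[t,t']\in H$.
\end{lemma}

\begin{proof}
The element $e=y^{-1}y^t=(t^{-1})^yt$ lies in $H$ and is supported in $U$. Hence $[e,t']=e^{-1}e^{t'}\in H$. Since $(t^{-1})^y$ commutes with $t$ and $t'$, we have $[e,t']=[t,t']$.
\end{proof}

The next construction lets a group recover an element which it only matches.

\begin{definition}
A \emph{frame} in an interval $W$ consists of elements $d,e,c\in M_W$ and an interval $D$ with the following properties.
\begin{enumerate}
\item $Dd\cap D=\emptyset$, the element $e$ fixes $D$ pointwise, and $d$ fixes $Dde$ pointwise.
\item The supports of $d$ and $e$ lie in an interval $E$ such that $Ec\cap E=\emptyset$.
\end{enumerate}
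\end{definition}

Frames in $(0,1)$ exist. Take $d\in M$ and a point $z$ with $zd>z$. Take $e\in M_{(z,1)}$ such that $zde$ lies to the right of $\overline{\supp d}$. Let $D$ be a small neighborhood of $z$, and choose $c$ by Lemma \ref{lem:choice}.

\begin{lemma}\label{lem:frame}
Let $d,e,c,D$ be a frame in $W$, let $a_1,\dots,a_n\in M_D$, and put
$$\theta=\prod_{l=1}^n\big(a_l(a_l^{-1})^{de}\big)^{c^l}\in M_W .$$
If a group $H$ contains $d,e,c$ and matches $\theta$ on $W$, then $H$ contains $\theta$ and all the commutators $[a_l,a_{l'}]$.
\end{lemma}

\begin{proof}
The intervals $D$, $Dd$ and $Dde$ are pairwise disjoint, since the first two lie in $\supp d$ and the third does not meet it. All three lie in $E$. So the $l$th factor of $\theta$ is supported in $Ec^l$, and these intervals are pairwise disjoint.

The element $d^{c^l}\in H$ is supported in $W$, so its conjugate by $\theta$ lies in $H$. Only the $l$th factor of $\theta$ affects this conjugate, and $(a_l^{-1})^{de}$ commutes with $a_l$ and with $d$. Conjugating back by $c^{-l}$, we get $d^{a_l}\in H$. Hence $H$ contains
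$$u_l=d^{-1}d^{a_l}=(a_l^{-1})^da_l\qquad\text{and}\qquad u_l^e=(a_l^{-1})^{de}a_l.$$
It follows that $H$ contains each factor of $\theta$. It also contains $[u_l,u_{l'}^e]=[a_l,a_{l'}]$.
\end{proof}

We can now prove that windows suffice.

\begin{proposition}\label{prop:windows}
For $1\leq j\leq k$, let $A_j,B_j$ be finite subsets of $G$, let $H_j=\la A_j,B_j\ra$, and assume that $L_j=H_jM$ is finitely generated. For $1\leq i\leq k$ let $V_i\Subset V_i^+$ be intervals, with the $V_i^+$ pairwise disjoint, and let $Q=M_{V_1}\times\dots\times M_{V_k}\leq M$. Suppose that certain pairs $(i,j)$, including all pairs $(j,j)$, are designated as \emph{active}, and that the following hold.
\begin{enumerate}
\item[(W1)] If $(i,j)$ is not active, then $A_j$ fixes $V_i$ pointwise.
\item[(W2)] If $(i,j)$ is active, there is a relator $w_{ij}$ for $(A_j,B_j)$ such that $w_{ij}[\tau]$ coincides with $\tau$ on $V_i^+$, for every $\tau\in Q$.
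\item[(W3)] Every $H_j$-orbit in $(0,1)$ meets $V_j$, and each point of $V_j$ is moved by some element of $H_j\cap M$.
\end{enumerate}
Then there is $\tau\in Q$ such that $\la A_j,B_j^\tau\ra=L_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $\pr_j\colon Q\to Q$ be the projection onto the product of the factors $M_{V_i}$ with $(i,j)$ active. For $\tau\in Q$ and a word $w$ for $(A_j,B_j)$, put
$$H_j(\tau)=\la A_j,B_j^{\pr_j(\tau)}\ra,\qquad w(\tau)=w[\pr_j(\tau)].$$
By (W1), the remaining components of $\tau$ commute with $A_j$. So $\la A_j,B_j^\tau\ra$ is a conjugate of $H_j(\tau)$ by an element of $M$, and it is enough to find $\tau$ with $H_j(\tau)=L_j$ for all $j$. By (W2),
\begin{equation}\label{eq:read}
H_j(\tau)\text{ matches }\tau\text{ on }V_i^+\text{ whenever }(i,j)\text{ is active and }\tau\in Q.
\end{equation}
We construct $\tau$ as a product $\tau_0\tau_1\tau_2$ of elements with disjoint supports.

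\medskip
\emph{Step 1: matching all of $L_j$ locally.}
Fix $j$ and write $L_j=\la H_j,s_1,\dots,s_r\ra$, where $r\geq1$ and $1\neq s_l\in M$. By (W3) and Lemma \ref{lem:attracting}, there are pairwise disjoint intervals $I_1,\dots,I_r,V_j'$ in $V_j$ such that each $I_l$ contains an attracting point of $H_j$. After conjugating the elements $s_l$ by suitable elements of $H_j$, we can assume that $s_l\in M_{I_l}$. Do this for every $j$, and let $\tau_0\in Q$ be the product of all the resulting elements $s_l$. Put $Q'=M_{V_1'}\times\dots\times M_{V_k'}$. We claim the following.
\begin{enumerate}
\item[$(*)$] For every $h\in L_j$ and $x\in(0,1)$ there is a neighborhood $U$ of $x$ such that $H_j(\tau)$ matches $h$ on $U$ for all $\tau\in\tau_0Q'$.
\end{enumerate}
The homeomorphisms $h$ which have this property at every $x$ form a group, and this group contains $A_j$. It contains each $s_l$, since $s_l$ coincides with $\tau$ on $I_l$ and is trivial outside a compact subset of $I_l$.

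It remains to consider $b\in B_j$. Cover $(0,1)$ by the intervals $V_i^+$ with $(i,j)$ active, together with the complement of the union of the corresponding sets $\overline{V_i}$. For every $\tau\in Q$, the group $H_j(\tau)$ matches $\eta=\pr_j(\tau)$ on each member of this open cover. Choose a neighborhood $U$ of $x$ such that each of $U$ and $Ub$ lies in a member of the cover; this choice does not depend on $\tau$. If $h_1,h_2\in H_j(\tau)$ coincide with $\eta$ on $U$ and on $Ub$ respectively, then $h_1b^\eta h_2^{-1}$ coincides with $b$ on $U$. This proves $(*)$.

Let $\tau\in\tau_0Q'$. By $(*)$ and Lemma \ref{lem:choice}, all orbits of $H_j(\tau)$ in $(0,1)$ are dense. The element $w_{jj}(\tau)$ lies in $M$ and is non-trivial, because it coincides with $\tau$ on $V_j$. So Lemma \ref{lem:attracting} gives:
\begin{enumerate}
\item[$(**)$] For all $\tau\in\tau_0Q'$, every point of $(0,1)$ is attracting for $H_j(\tau)$.
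\end{enumerate}

\medskip
\emph{Step 2: installing frames.}
Fix a frame $d,e,c,D$ in $(0,1)$. As $M$ is perfect, there are $t_1,\dots,t_p\in M$ such that $d,e,c$ lie in the group generated by the commutators $[t_l,t_{l'}]$.

For each $i$, choose a point of $V_i'$ and elements $m_{i1},\dots,m_{ip}\in M$ which send it to $p$ other distinct points of $V_i'$. Let $U_i$ be a small interval around this point. Then $U_i,U_im_{i1},\dots,U_im_{ip}$ are pairwise disjoint subintervals of $V_i'$. By $(*)$, we can also assume that $H_j(\tau)$ matches $m_{il}$ on $U_i$, for all $j$, all $l$ and all $\tau\in\tau_0Q'$.

By Remark \ref{rem:bounded}, there is a compact set $K_j\subseteq(0,1)$ which contains $\supp w_{jj}(\tau)$ for all $\tau\in Q$. Let $U\subseteq U_i$ be any interval. By $(**)$, there is a word $h$ for $(A_j,B_j)$ with $K_jh(\tau_0)\subseteq U$. Put $y_{ij}=h^{-1}w_{jj}h$. Then $y_{ij}(\tau_0)$ is non-trivial and supported in $U$. By continuity, $y_{ij}(\tau)$ is supported in $U_i$ for all $\tau\in Q$ close enough to $\tau_0$. We choose these words for $j=1,\dots,k$ in turn, each time taking $U$ inside the support of the element $y_{i,j-1}(\tau_0)$ just constructed. Then some point $z_i\in U_i$ is moved by all the elements $y_{ij}(\tau_0)$.

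Now let $W_i\subseteq U_i$ be a short interval around $z_i$, for each $i$. If $\tau'\in Q'$ is supported in the union of the disjoint intervals $W_i$ and $W_im_{il}$, then it moves points by at most the largest length of these intervals. So if the $W_i$ are short enough, then for all such $\tau'$ and all $i,j$,
\begin{equation}\label{eq:displace}
\supp y_{ij}(\tau_0\tau')\subseteq U_i\qquad\text{and}\qquad W_i\,y_{ij}(\tau_0\tau')\cap W_i=\emptyset .
\end{equation}

For each $i$, conjugate $t_1,\dots,t_p$ and the frame by a single element of $M$, so as to obtain elements $t_{i1},\dots,t_{ip}\in M_{W_i}$ and a frame $d_i,e_i,c_i,D_i$ in $W_i$. Put
$$\tau_1=\prod_{i,l}t_{il}^{\,m_{il}}\in Q'.$$
Let $\tau_2\in M_{W_1}\times\dots\times M_{W_k}$ be arbitrary, let $\tau=\tau_0\tau_1\tau_2$, and let $(i,j)$ be active. By \eqref{eq:read}, the group $H_j(\tau)$ matches $t_{il}^{m_{il}}$ on $U_im_{il}$. It also matches $m_{il}$ on $U_i$, and therefore it matches $t_{il}$ on $U_i$. By \eqref{eq:displace} and Lemma \ref{lem:higman}, it contains all the commutators $[t_{il},t_{il'}]$. Thus, however $\tau_2$ is chosen,
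\begin{equation}\label{eq:frames}
d_i,e_i,c_i\in H_j(\tau_0\tau_1\tau_2)\quad\text{whenever $(i,j)$ is active.}
\end{equation}

\medskip
\emph{Step 3: storing the missing generators.}
Put $H_j^*=H_j(\tau_0\tau_1)$. Since $L_j=H_j^*M$ is finitely generated and $M$ is perfect, there are $a_{j1},\dots,a_{jn_j}\in M$ such that $L_j$ is generated by $H_j^*$ and the commutators $[a_{jl},a_{jl'}]$. By $(**)$, after conjugating them all by one element of $H_j^*$, we can assume that $a_{jl}\in M_{D_j}$. Let $\theta_j\in M_{W_j}$ be the element which Lemma \ref{lem:frame} associates with these elements and the frame in $W_j$. Put $\tau_2=\theta_1\cdots\theta_k$ and $\tau=\tau_0\tau_1\tau_2$.

Let $(i,j)$ be active. On $W_i$ the element $\tau$ coincides with $\theta_i$. So by \eqref{eq:read}, \eqref{eq:frames} and Lemma \ref{lem:frame}, the group $H_j(\tau)$ contains $\theta_i$ and the commutators $[a_{il},a_{il'}]$. In particular, it contains $\pr_j(\tau_2)$. Conjugating $B_j^{\pr_j(\tau)}$ by the inverse of this element shows that $H_j^*\leq H_j(\tau)$. Since $(j,j)$ is active, we conclude that $H_j(\tau)=L_j$.
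\end{proof}

\section{Preliminary lemmas}

Two more lemmas are needed for the construction of windows. We call an interval $R$ \emph{$n$-long} for $h$ if $xh>x$ for all $x\in R$ and $[z,zh^n]\subseteq R$ for some $z$. If $\eta$ preserves $R$, then $R$ is $n$-long for $h^\eta$ as well.

The first lemma turns a relation modulo $M$ into a relator which carries a given point to a prescribed nearby point, while doing all its work inside $R$.

\begin{lemma}\label{lem:remote}
Suppose that $f,g\in G$ are not free modulo $M$. There is an integer $n\geq1$, depending only on $fM$ and $gM$, with the following property. Let $R$ be $n$-long for both $f$ and $g$. Let $x<x'<xg$ be points in the orbital of $g$ containing $R$, with $x,x'\notin R$. Then there exist $\psi\in\Homeo_R$ and a relator $v$ for $(\{f\},\{g\})$, with a factorization which begins and ends with a power of $g$, such that $x\,v[\psi]=x'$ and all inner $\psi$-stops of $x$ along $v$ lie in $R$.
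\end{lemma}

\begin{proof}
Let $\Phi$ be the free group on $a,b$. The homomorphism $\Phi\to G/M$ given by $a\mapsto fM$, $b\mapsto gM$ has a non-trivial kernel, so the kernel contains some $1\neq u\in[\Phi,\Phi]$. Let $\epsilon\colon\Phi\to\Z$ send $a$ and $b$ to $1$. Since free groups are right-orderable, $\Phi$ has a right-invariant order in which $\epsilon(\gamma)<\epsilon(\gamma')$ implies $\gamma<\gamma'$. Replacing $u$ by $u^{-1}$ if needed, we have $1<u<b$.

We use the dynamical realization of this order (see the proof of \cite[Theorem 6.8]{Ghys}). It is an action of $\Phi$ on $\R$ by increasing homeomorphisms, with a point $o$ such that the map $\gamma\mapsto o\gamma$ is strictly increasing and its image is unbounded in both directions. Every element of $\Phi$ lies between two powers of $a$, and between two powers of $b$. Hence $a$ and $b$ move every point of $\R$ to the right. Also, $o<ou<ob$.

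Write $u$ as a product of letters $a^{\pm1},b^{\pm1}$. Let $J\subseteq\R$ be a compact interval containing the images of $o$ under all prefixes of $u$. Choose $m\geq 1$ with $J\subseteq[oa^{-m},oa^m]\cap[ob^{-m},ob^m]$, and put $n=2m+1$.

Now let $R,x,x'$ be given. Since $R$ is $n$-long for $f$, there is an increasing homeomorphism $\alpha$ from $\R$ onto the orbital of $f$ containing $R$ such that $(ta)\alpha=(t\alpha)f$ for all $t$ and $J\alpha\subseteq R$. Since $R$ is $n$-long for $g$, there is $r\in\Z$ with $[xg^{r-m},xg^{r+m}]\subseteq R$. Choose an increasing homeomorphism $[o,ob]\to[xg^r,xg^{r+1}]$ which takes $ou$ to $x'g^r$. Extend it to a homeomorphism $\beta$ from $\R$ onto the orbital of $g$, by the rule $(tb)\beta=(t\beta)g$. Then $J\beta\subseteq R$. Hence there is $\psi\in\Homeo_R$ with $t\beta\psi=t\alpha$ for all $t\in J$.

If $t$ and $tb^{\pm1}$ lie in $J$, then $(t\alpha)(g^\psi)^{\pm1}=(tb^{\pm1})\alpha$. Put $v=g^r\,u(f,g)\,g^{-r}$, which is a relator. The first factor of $v[\psi]$ takes $x$ to $xg^r\psi=o\alpha$. The letters of $u$ take this point to $(ou)\alpha=x'g^r\psi$, through points of $J\alpha\subseteq R$. The last factor takes it to $x'$.
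\end{proof}

The second lemma spreads an interval over a given compact set while separating two sets of fixed points.

\begin{lemma}\label{lem:place}
Let $X,Y$ be closed subsets of $(0,1)$ with $X\cap Y$ compact. Let $O_0=(\omega,\omega_1)$ be an interval disjoint from $Y$, with $\omega_1<1$, and let $K\subseteq(0,1)$ be non-empty and compact. If $Y\neq\emptyset$, assume that $(0,1)\setminus X$ has a point to the right of $K$ and, in case $\omega>0$, also a point to the left of $K$. Then there is $\sigma\in M$ with $K\subseteq O_0\sigma$ and $X\cap Y\sigma=\emptyset$.
\end{lemma}

\begin{proof}
If $Y=\emptyset$, use Lemma \ref{lem:choice}(1). Otherwise we define an interval $\Gamma$ and points $\omega_1\leq y<q$ as follows.

If $X$ does not accumulate at $1$, let $\Gamma=(\gamma,1)$ lie to the right of $X\cup K$, and put $y=\omega_1$ and $q=1$. If $X$ does accumulate at $1$, let $\Gamma\Subset(0,1)\setminus X$ lie to the right of $K$, and choose $q\in X$ strictly to the right of $\overline\Gamma$, of $\omega_1$ and of $X\cap Y$. Then $q\notin Y$, so there is $y\in[\omega_1,q)$ with $Y\cap(y,q]=\emptyset$.

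In both cases, suppose that $\sigma$ fixes $[q,1]$ pointwise and maps $\omega_1$ and $y$ into $\Gamma$. Then $\omega_1\sigma$ lies to the right of $K$. Moreover, $(Y\cap[\omega_1,1))\sigma$ is contained in $\Gamma\cup(Y\cap(q,1))$, which is disjoint from $X$.

If $\omega>0$, define $\Gamma'$ and $q'<y'\leq\omega$ symmetrically on the left. If $\omega=0$, put $q'=0$ and impose no condition on the left. By Lemma \ref{lem:choice}(1), some $\sigma\in M_{(q',q)}$ meets the conditions on both sides.
\end{proof}

\section{Proof of the main result}

Theorems \ref{thm:main} and \ref{thm:PL} are both consequences of the following statement.

\begin{theorem}\label{thm:general}
Let $\A$ and $\B$ be non-empty finite families of non-empty finite subsets of $G\setminus\{1\}$. Put $X=\bigcup_{A\in\A}\Fix(A)$ and $Y=\bigcup_{B\in\B}\Fix(B)$. Assume the following.
\begin{enumerate}
\item[(a)] $\la A,B\ra M$ is finitely generated for all $A\in\A$ and $B\in\B$.
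\item[(b)] No elements $f\in A\in\A$ and $g\in B\in\B$ are free modulo $M$.
\item[(c)] $Y=\emptyset$ or $X\neq(0,1)$.
\item[(d)] Either each $B\in\B$ contains an element whose fixed points in $(0,1)$ do not accumulate at $0$, or $\B=\{\{g\}\}$ for a single element $g$.
\end{enumerate}
Then there is $\sigma\in M$ such that $\la A,B^\sigma\ra=\la A,B\ra M$ for all $A\in\A$ and $B\in\B$.
\end{theorem}

\begin{proof}
List the pairs in $\A\times\B$ as $(A_j,B_j)$, $1\leq j\leq k$, and close these sets under inverses. By (a) and Lemma \ref{lem:fg}, the set $X\cap Y$ is compact. Let $n$ be an integer as in Lemma \ref{lem:remote} which works for all pairs in $\bigcup_jA_j\times B_j$.

We will repeatedly conjugate all the sets $B_j$ by one element of $M$, keeping the same notation for the new sets, their elements, and words in them. This changes neither $n$ nor the groups $\la A_j,B_j\ra M$. The goal is to reach the situation of Proposition \ref{prop:windows}.

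\medskip
\emph{Step 1: points and regions.}
We first choose an interval $O_0=(\omega,\omega_1)$ with $\omega_1<1$, and elements $g_j\in B_j$, such that $B_j$ fixes $\omega$ and $g_j$ moves every point of $O_0$ to the right. Under the first alternative in (d), we can do this with $\omega=0$. Otherwise $Y=\Fix(g)$ accumulates at $0$, and we let $O_0$ be an initial part of an orbital of $g$. In that case $\omega>0$, and $(0,1)\setminus X$ accumulates at $0$ because $X\cap Y$ is compact.

Next choose distinct points $p_i\in(0,1)\setminus\Fix(A_i)$ for $1\leq i\leq k$. If $Y\neq\emptyset$, use (c) to take all of them in one interval disjoint from $X$. By avoiding finitely many nowhere dense sets, we can arrange that each $a\in\bigcup_jA_j$ either moves $p_i$ or is trivial near $p_i$, and that $p_ia\neq p_{i'}$ for $i\neq i'$.

Declare $(i,j)$ active if some element of $A_j$ moves $p_i$. For each active pair choose $f_{ij}\in A_j$ with $p_if_{ij}>p_i$, and put $q_{ij}=p_if_{ij}^{-1}$. None of the points $q_{ij}$ is among $p_1,\dots,p_k$.

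For each active pair, choose three intervals $R_{ij},R'_{ij},R''_{ij}$, which we call \emph{regions}. They are $n$-long for $f_{ij}$, and their closures lie to the left of $p_i$ in the orbital of $f_{ij}$ containing $p_i$. We require the closures of all the regions to be pairwise disjoint and to avoid all the points $p_i$ and $q_{ij}$. To achieve this, treat the orbitals in decreasing order of their left endpoints, and put each new region sufficiently close to the left endpoint of its orbital.

Let $K\subseteq(0,1)$ be a compact set with $\max K=\max_ip_i$ which contains the regions, the points $p_i$ and $q_{ij}$, and the point $\min\{p_1a,p_1a^{-1}\}$ for every $a\in\bigcup_jA_j$. Conjugate the sets $B_j$ by the element $\sigma$ given by Lemma \ref{lem:place}, and put $O=O_0\sigma$. Then $K\subseteq O$, and for every $j$:
\begin{enumerate}
\item[(O1)] $A_j$ and $B_j$ have no common fixed point in $(0,1)$;
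\item[(O2)] $g_j$ moves every point of $O$ to the right, and $B_j$ fixes the left endpoint of $O$;
\item[(O3)] $Oh\cap O\neq\emptyset$ for all $h\in A_j\cup B_j$.
\end{enumerate}
All further conjugators belong to $M_O$. Since $\Fix(B_j)\cap O=\emptyset$, they preserve (O1)--(O3).

By (O2), near the left endpoint of $O$ there are arbitrarily many intervals with disjoint closures in $O$ which are $n$-long for all the elements $g_j$. Conjugate by an element of $M_O$ which maps one such interval into each region. Now each region is also $n$-long for every $g_j$.

\medskip
\emph{Step 2: two paths with nearly the same end.}
Choose intervals $P_i\Subset O$ around the points $p_i$, with pairwise disjoint closures. Take them so small that the sets $\overline{P_i}$, and the sets $\overline{P_i}f_{ij}^{-1}$ for active $(i,j)$, lie in $O$ and avoid the closures of the regions, and that no set of the first kind meets a set of the second kind. Put
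$$\Xi=\bigcup_i\overline{P_i}\ \cup\bigcup_{(i,j)\text{ active}}\overline{R''_{ij}}.$$
For the active pairs, choose distinct points $p'_{ij}\in P_i$, and put $q'_{ij}=p'_{ij}f_{ij}^{-1}$. Taking $p'_{ij}$ slightly to the right of $p_i$, we have
$$p_i<p'_{ij}<p_ig_j\qquad\text{and}\qquad q_{ij}<q'_{ij}<q_{ij}g_j.$$
Choose pairwise disjoint intervals $P'_{ij}\Subset P_i\setminus\{p_i\}$ around the points $p'_{ij}$.

Apply Lemma \ref{lem:remote} to $f_{ij}$ and $g_j$ twice: in $R_{ij}$ with the points $p_i,p'_{ij}$, and in $R'_{ij}$ with the points $q_{ij},q'_{ij}$. We obtain relators $v_{ij},v'_{ij}$ and a homeomorphism supported in each of the two regions. Let $\psi$ be the product of all these homeomorphisms, over all active pairs, and put
$$v^*_{ij}=f_{ij}^{-1}\,v'_{ij}\,f_{ij}.$$
By Lemma \ref{lem:stops}(3), the factors of $\psi$ do not interfere with one another. Hence
$$p_i\,v_{ij}[\psi]=p'_{ij}=p_i\,v^*_{ij}[\psi].$$
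The inner $\psi$-stops of $p_i$ along these two relators lie in $R_{ij}\cup R'_{ij}\cup\{q_{ij},q'_{ij}\}$, which is disjoint from the closed set $\Xi$.

By Lemma \ref{lem:choice}(2), we can approximate each factor of $\psi$ by an element of $M$ supported in the same region. Conjugate the sets $B_j$ by the product of these approximations. If they are close enough, then by continuity there are intervals $V_i^+\subseteq P_i$ around the points $p_i$, disjoint from all the intervals $P'_{ij}$, such that for every active pair:
\begin{enumerate}
\item[(V1)] the inner stops of the points of $V_i^+$ along $v_{ij}$ and along $v_{ij}^*$ lie outside $\Xi$;
\item[(V2)] $V_i^+v_{ij}[1]\cup V_i^+v^*_{ij}[1]\Subset P'_{ij}$.
\end{enumerate}
Shrinking $V_i^+$, we can also assume that $A_j$ fixes it pointwise when $(i,j)$ is not active. Choose intervals $V_i\Subset V_i^+$ around the points $p_i$. Then (W1) holds.

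\medskip
\emph{Step 3: closing the paths.}
The element $v_{ij}[1]^{-1}v^*_{ij}[1]$ belongs to $M$. By (V2) and Lemma \ref{lem:choice}(4), there is $\mu_{ij}\in M_{P'_{ij}}$ which coincides with it on $V_i^+v_{ij}[1]$. Let $\mu$ be the product of the elements $\mu_{ij}$.

For each $j$, the region $R''_{jj}$ is $n$-long for $g_j$ and lies in $O$. So there is $r_j\in\Z$ such that $V_jg_j^{r_j}$ meets $R''_{jj}$. This region also contains a closed interval $[z_j,z_jf_{jj}]$. By Lemma \ref{lem:choice}(1), there is $\nu_j\in M_{R''_{jj}}$ such that
\begin{equation}\label{eq:expand}
\big(V_jg_j^{r_j}\cap R''_{jj}\big)\nu_j\supseteq[z_j,z_jf_{jj}].
\end{equation}
Let $\nu$ be the product of the elements $\nu_j$. We claim that the pairs $(A_j,B_j^{\mu\nu})$ satisfy (W2) and (W3).

Let $\tau\in M_{V_1}\times\dots\times M_{V_k}$ and put $\eta=\mu\nu\tau$. The three factors have disjoint supports, all contained in $\Xi$. Let $(i,j)$ be active and let $x\in V_i^+$. The relator $v^*_{ij}$ begins and ends in $\la A_j\ra$, while $v_{ij}$ begins and ends in $\la B_j\ra$. So (V1) and Lemma \ref{lem:stops} give
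\begin{align*}
x\,v^*_{ij}[\eta]&=x\,v^*_{ij}[1],\\
(x\tau)\,v_{ij}[\eta]&=(x\eta)\,v_{ij}[\eta]=x\,v_{ij}[1]\,\mu_{ij}=x\,v^*_{ij}[1].
\end{align*}
Therefore the relator $w_{ij}=v^*_{ij}v_{ij}^{-1}$ satisfies $x\,w_{ij}[\eta]=x\tau$. This is (W2).

Put $H_j=\la A_j,B_j^{\mu\nu}\ra$. The element $v^*_{jj}[\mu\nu]\in H_j\cap M$ maps $V_j$ into $P'_{jj}$, so it moves every point of $V_j$. Let $\Omega$ be the union of the $H_j$-translates of $V_j$. Since $\mu\nu$ fixes $V_j$ pointwise, $\Omega$ contains $V_jg_j^{r_j}\mu\nu$, and hence contains $[z_j,z_jf_{jj}]$ by \eqref{eq:expand}. So $\Omega$ contains the orbital of $f_{jj}$ through $z_j$, and in particular the region $R''_{jj}$. All the conjugators used after Step 1 preserve this region, so it is $n$-long for $g_j^{\mu\nu}$. Hence $\Omega$ contains the orbital of $g_j^{\mu\nu}$ which contains $O$. By (O1), (O3) and Remark \ref{rem:overlap}, $\Omega=(0,1)$. This is (W3).

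Proposition \ref{prop:windows} now provides one last conjugator. The product of all the conjugators used is the required element of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Lemma \ref{lem:obstructions}. For sufficiency we may assume that $S\neq\emptyset$, and we apply Theorem \ref{thm:general} with $\A=\{\{f\}:f\in S\}$ and $\B=\{\{g\}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PL}]
Suppose that $\sigma\in G$ is as in the statement. Then no group $\la A,B^\sigma\ra$ has a fixed point in $(0,1)$, so $X\cap Y\sigma=\emptyset$. This gives (2). It also gives (1), since a finitely generated subgroup whose elements have slope $1$ at an endpoint fixes a neighborhood of that endpoint.

Conversely, assume (1) and (2), and replace each subgroup by a finite generating set of non-trivial elements. By (1), each set $\Fix(A\cup B)$ is compact, so hypothesis (a) of Theorem \ref{thm:general} follows from Lemma \ref{lem:fg}. The groups $G/G_c$ and $G_c/M$ are abelian, so (b) holds.

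Since $\la A,B^\sigma\ra$ contains $M$ if and only if $\la B,A^{\sigma^{-1}}\ra$ does, we are free to interchange $\A$ and $\B$. If one of $X,Y$ is empty, arrange that $Y=\emptyset$. Then (c) holds, and each $B\in\B$ contains an element with non-trivial slope at $0$, which gives (d). If neither set is empty, then by (2) neither is $(0,1)$, and (c) holds in both orders. By (1), in at least one of the two families every member contains an element with non-trivial slope at $0$. Taking this family as $\B$ gives (d). In each case Theorem \ref{thm:general} applies.
\end{proof}

\begin{remark}
Hypothesis (d) imposes no restriction in Theorems \ref{thm:main} and \ref{thm:PL}. We do not know whether Theorem \ref{thm:general} remains true for arbitrary locally moving groups when (c) and (d) are replaced by Condition (2) of Theorem \ref{thm:PL}.
\end{remark}

\end{document}
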